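\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Cyclotomic multiple zeta values of weight two and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

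\begin{document}

\begin{abstract}
Deligne and Goncharov bounded the dimension of the space of cyclotomic
multiple zeta values of given weight and level $N$. Their bound can fail
to be sharp already in weight two. We compute the exact dimension of the
motivic weight two space when $N$ is a prime power and when $N$ is
divisible by $2$ or $3$. For $N=p^n$ with $p\ge5$, the dimension falls
short of the bound by
\[
  \frac{\varphi(N)\bigl(p^{n-1}(p-5)+6\bigr)}{24},
\]
and the standard relations are complete, as conjectured by Zhao.
For $N$ divisible by $2$ or $3$, it falls short by
$\sum_{q\mid N}(|G_q|-1)$, where $G_q$ is the quotient of
$(\ZZ/q\ZZ)^\times$ by $-1$ and the other primes dividing $N$.
Both results come from solving a system of functional equations for
modular symbols. The first uses the degree of $p$-adic functions modulo
$p$. The second uses the Petersson norm to show that every solution is
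a boundary symbol.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The cyclotomic multiple zeta values of level $N$ are the convergent sums
\[
  \Li_{k_1,\ldots,k_d}(z_1,\ldots,z_d)
   =\sum_{m_1>\cdots>m_d>0}
     \frac{z_1^{m_1}\cdots z_d^{m_d}}{m_1^{k_1}\cdots m_d^{k_d}},
  \qquad z_1^N=\cdots=z_d^N=1.
\]
Their weight is $k_1+\cdots+k_d$. Throughout, we assume that $N\ge3$.
Let $\cZ_k(N)$ be the $\QQ$-vector space spanned by the motivic versions
of the values of weight $k$. It maps onto the span of the corresponding
complex numbers, and the period conjecture predicts that this map is an
isomorphism.

Deligne and Goncharov \cite[5.24--5.25]{DG} bounded $\dim\cZ_k(N)$ by the
dimension of a space of mixed Tate periods. Write $\varphi$ for Euler's
function and $\nu(N)$ for the number of primes dividing $N$. In weight
two, their theorem says that the \emph{defect}
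\begin{equation}\label{eq:defect}
  \kappa(N)=\Bigl(\frac{\varphi(N)}2+\nu(N)\Bigr)^2-\nu(N)+1
            -\dim\cZ_2(N)
\end{equation}
is nonnegative. A positive defect means that the values of level $N$ miss
some of those periods.

The bound is attained in every weight for $N=3,4,8$ by Deligne
\cite{Deligne}, and for all powers of $2$ and $3$ by Hirose \cite{Hirose}.
Goncharov \cite{Gon98,Gon01} discovered that it is not attained at primes
$p\ge5$, and he traced the failure to the cohomology of the modular curve
$X_1(p)$. His results give $\kappa(p)=(p^2-1)/24$; see also \cite{Zhao08}.
Zhao \cite[Section~9]{Zhao10} computed the weight two spaces for
$N\le49$. He calls a relation \emph{standard} if it follows from the
regularized double shuffle relations, the distribution relations, and
products with relations of lower weight. On the evidence of $N=25$ and
$N=49$, he conjectured that the standard relations remain complete in
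weight two at higher powers of a prime $p\ge5$. We determine the defect at
all of these levels and prove his conjecture for motivic values.

\begin{theorem}\label{thm:prime-power}
Let $N=p^n$, where $p\ge5$ is prime and $n\ge1$. Then we have
\[
  \kappa(N)=\frac{\varphi(N)\bigl(p^{n-1}(p-5)+6\bigr)}{24}.
\]
In particular, $\kappa(p^2)=p(p-1)(p-2)(p-3)/24$.
\end{theorem}

The answer has a different shape when $2$ or $3$ divides the level. For a
prime $q\mid N$, put
\[
  G_q=(\ZZ/q\ZZ)^\times\big/
      \bigl\langle -1,\ r:\ r\text{ prime},\ r\mid N,\ r\ne q\bigr\rangle.
\]

\begin{theorem}\label{thm:two-three}
If $N$ is divisible by $2$ or by $3$, then we have
\[
  \kappa(N)=\sum_{q\mid N}\bigl(|G_q|-1\bigr),
\]
where $q$ runs over the primes dividing $N$. For arbitrary $N$, this sum
is a lower bound for $\kappa(N)$.
\end{theorem}

Hirose \cite{Hirose} also studied weight two beyond the powers of $2$
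and $3$, and the levels $2p$ and $3p$ go back to his work. The two theorems
cover every level except those that are prime to $6$ and have at least two
distinct prime factors. For those levels we obtain only the lower bound.

To describe a basis at prime power level, put $A=\ZZ/N\ZZ$ and
$\zeta=e^{2\pi i/N}$. A \emph{triangle} is a set $\{a,b,c\}$ of three
distinct nonzero elements that generate $A$ and have sum zero, taken up to
simultaneous change of sign. Let $\mathcal T$ consist of one ordered pair
$(a,b)$ from each triangle.

\begin{corollary}\label{cor:standard}
Let $N=p^n$ with $p\ge5$. Every linear relation among the motivic values
of weight two and level $N$ is standard. A basis of $\cZ_2(N)$ consists of
\begin{enumerate}[label=\textup{(\roman*)}]
\item the monomials of degree two in $2\pi i$ and the values
$\Li_1(\zeta^u)$,
\item the values $\Li_2(\zeta^u)$,
\item the values $\Li_{1,1}(\zeta^a,\zeta^b)$ with $(a,b)\in\mathcal T$,
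\end{enumerate}
where $0<u<N/2$ and $p\nmid u$.
\end{corollary}

\begin{corollary}\label{cor:sharp}
If $N$ is divisible by $2$ or $3$, then $\kappa(N)$ depends only on the set
of primes dividing $N$. It vanishes if these primes are all at most $11$,
and in particular if $N=2^a3^b$. On the other hand, for every $M\ge1$ there
are infinitely many primes $q$ with $\kappa(Mq)>0$.
\end{corollary}

\begin{example}
For $N=25,49,125,343$, Theorem~\ref{thm:prime-power} gives
$\kappa(N)=5,35,25,1274$. Thus $\cZ_2(25)$ has dimension $116$, whereas the
bound is $121$. Since $-1$ and $2$ generate the squares modulo $17$,
Theorem~\ref{thm:two-three} gives $\kappa(2^a17^b)=1$ for all $a,b\ge1$.
The defect disappears at level $102=2\cdot3\cdot17$, because $3$ is a
primitive root modulo $17$.
\end{example}

\subsection*{Method of proof}
The motivic coproduct identifies $\kappa(N)$ with the dimension of the space
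of functions $f:A\times A\to\CC$ satisfying
\begin{gather}
  f(a,b)=f(-a,b)=-f(b,a),\qquad f(a,0)=0,\label{eq:symmetry}\\
  f(a,b)=\sum_{qb'=b}f(a,b')
     \qquad(q\mid N\text{ prime},\ 0\ne b\in qA),\label{eq:distribution}\\
  f(a,b)+f(b,c)+f(c,a)=0\qquad(a+b+c=0).\label{eq:three-term}
\end{gather}
We call such a function a \emph{solution}. As Goncharov observed,
\eqref{eq:three-term} is Manin's relation for modular symbols. What has to
be understood is its interaction with \eqref{eq:distribution}, which
involves one variable at a time.

Suppose that $\ell\in\{2,3\}$ divides $N$. The distribution relation then
compares the modular symbol of a lattice with that of a sublattice of index
$\ell$. Summing Petersson norms over these sublattices shows that the
cuspidal part of the symbol is zero. The solution is therefore the
difference of the values of a function at two cusps, and we classify these
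boundary solutions with Dirichlet characters. The special role of $2$ and
$3$ has a precedent in the relations of McCallum and Sharifi \cite{MS},
which Busuioc \cite{Busuioc} interpreted as the Eisenstein property for the
Hecke operators $T_2$ and $T_3$.

For $p\ge5$, cusp forms do contribute. We prove instead that the equations
\eqref{eq:three-term} indexed by triangles are independent. A dependence,
reduced modulo $p$, yields a locally constant function $\ZZ_p\to\FF_p$.
The distribution relation makes its degree on the units at most $1/p$ times
its degree on $p\ZZ_p$. The symmetries of a triangle make the second degree
at most the first, and so the function vanishes. Reduction modulo $p$
also underlies the arguments of Deligne and Hirose for $p=2,3$.

Section~\ref{sec:prelim} derives the functional equations, and
Section~\ref{sec:boundary} finds the boundary solutions.
Sections~\ref{sec:two-three} and~\ref{sec:prime-power} treat the two
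families of levels. Section~\ref{sec:conclusion} deduces the stated results.
We quote the structure theory of mixed Tate motives and the depth one
theorem from \cite{DG}, the coproduct formula from \cite{Gon05}, the motivic
validity of the standard relations from \cite{Gon02}, and the weight two
Eichler--Shimura isomorphism \cite[Chapter~8]{Shimura}. Each is stated where
it is used.

\section{Motivic preliminaries}\label{sec:prelim}

We express the defect in terms of cyclotomic numbers. We then record the
properties of distributions needed for the boundary solutions.

\subsection{The defect and the functional equations}
Let $C\subset\QQ(\zeta)^\times\otimes\QQ$ be the span of the classes $[a]$
of $1-\zeta^a$ for $0\ne a\in A$, and put $[0]=0$. This space has dimension
$s=\varphi(N)/2+\nu(N)-1$. It is presented by the relations
\begin{equation}\label{eq:Bass}
  [0]=0,\qquad[-a]=[a],\qquad
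  [a]=\sum_{qa'=a}[a']\quad(q\mid N\text{ prime},\ 0\ne a\in qA);
\end{equation}
see \cite{Bass} and \cite[Th\'eor\`eme~6.8]{DG}. For $a+b+c=0$, define
\[
  R(a,b)=[a]\wedge[b]+[b]\wedge[c]+[c]\wedge[a]\in\textstyle\bigwedge^2C.
\]
The following reformulation is known \cite{Gon01,Hirose}. We include its
derivation to fix the conventions.

\begin{proposition}\label{prop:defect}
The defect $\kappa(N)$ is the codimension of the span of the $R(a,b)$ in
$\bigwedge^2C$. Equivalently, it is the dimension of the space of solutions
of \eqref{eq:symmetry}--\eqref{eq:three-term}.
\end{proposition}

\begin{proof}
Let $\cH$ be the graded algebra of effective motivic periods of mixed Tate
motives over $\QQ(\zeta)$ whose Kummer extensions have classes in $C$. It
contains the values of level $N$. Put $\cA=\cH/(2\pi i)$. By \cite{DG}, we
have $\cH\cong\cA[2\pi i]$ and $\cA_1=C$, and the reduced coproduct gives an
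exact sequence
\[
  0\longrightarrow\mathcal E\longrightarrow\cA_2
   \longrightarrow C\otimes C\longrightarrow0.
\]
Here $\mathcal E$ has dimension $\varphi(N)/2$ and is spanned by the values
$\Li_2(\zeta^a)$. Hence $\dim\cH_2=s^2+\varphi(N)/2+s+1$, and
\eqref{eq:defect} says that $\kappa(N)=\dim\cH_2/\cZ_2(N)$.

Since $N\ge3$, the difference $\Li_1(\zeta)-\Li_1(\zeta^{-1})$ is a nonzero
rational multiple of $2\pi i$. Thus $\cZ_1(N)=\cH_1$, and $\cZ_2(N)$
contains $\cH_1\cdot\cH_1$. These products include $2\pi i\,\cH_1$ and map
onto the symmetric tensors. The image of $\cZ_2(N)$ in $\cA_2$ also contains
$\mathcal E$. It follows that $\cH_2/\cZ_2(N)$ is the quotient of
$\bigwedge^2C$ by the images of the iterated integrals $I(0;x,y;1)$ with
$x^N=y^N=1$. The divergent integrals are shuffle regularized and also lie in
$\cZ_2(N)$.

Take $x=\zeta^{-a}$, $y=\zeta^b$, and $c=-a-b$. By \cite{Gon05}, the reduced
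coproduct of this integral is
\[
  I(x;y;1)\otimes I(0;x;1)+I(0;x;y)\otimes I(0;y;1)
   =([b]-[c])\otimes[a]+[c]\otimes[b].
\]
Its image in $\bigwedge^2C$ is $-R(a,b)$. This proves the first assertion,
and the second follows from \eqref{eq:Bass} by duality.
\end{proof}

\subsection{Distributions and characters}
A \emph{distribution} is a function $D:A\to\CC$ that satisfies the relations
\eqref{eq:Bass}. Let $\psi$ be an even character of $A^\times$, identified
with the primitive Dirichlet character that induces it. A function $F$ on
$A$ has \emph{type $\psi$} if $F(ta)=\psi(t)F(a)$ for $t\in A^\times$.
Write $A[q]$ for the subgroup of order $q$, and $A_q$ for the $q$-primary
subgroup.

For a character $\chi$ of $G_q$, define
\[
  D_{q,\chi}(uN/q^i)=\chi(u)q^{1-i}\qquad(i\ge1,\ q^i\mid N,\ q\nmid u),
\]
and let $D_{q,\chi}$ vanish outside $A_q\setminus\{0\}$. This is a
distribution. Indeed, the $q$ preimages of $uN/q^i$ under multiplication by
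$q$, when they exist, all have the value $\chi(u)q^{-i}$. For a prime
$r\ne q$ dividing $N$, exactly one preimage under $r$ lies in $A_q$, and
$\chi(r)=1$. An element outside $A_q$ has no preimage in $A_q$. We write
$V_q=D_{q,1}$.

\begin{lemma}\label{lem:types}
Every distribution of trivial type is a linear combination of the $V_q$.
If $\psi\ne1$ has conductor $\mathfrak f$, then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $F$ have type $\psi$. Then $F(0)=0$. If a prime $q\mid\mathfrak f$
occurs to the same power in $\mathfrak f$ and in the order of $b$, then
$\sum_{e\in A[q]}F(b+e)=0$.
\item The distributions of type $\psi$ form a space of dimension at most
one. A nonzero such distribution is nonzero on every element of order
$\mathfrak f$.
\item Let $D\ne0$ be a distribution of type $\psi$, and let $r\mid N$ be a
prime with $r\nmid\mathfrak f$. If $D$ vanishes on an element of order
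$r\mathfrak f$, then $\psi(r)=1$. If $b$ has order $\mathfrak f$, then $D$
is not constant on $b+A[r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer in $A^\times$ of an element of order $m$ consists of the
units congruent to $1$ modulo $m$. A function of type $\psi$ therefore
vanishes on that element unless $\mathfrak f\mid m$. The sum in (a) is a
function of $qb$ of type $\psi$, and $\mathfrak f$ does not divide the order
of $qb$. This proves (a).

Let $D$ be a distribution of type $\psi$, now allowing $\psi=1$. For
$\mathfrak f\mid m\mid N$ and $u$ prime to $m$, we have
$D(uN/m)=\psi(u)d(m)$, where $d(m)=D(N/m)$. If $m>1$ and $r$ is a prime with
$rm\mid N$, the distribution relation at $N/m$ reads
\[
  r\,d(rm)=d(m)\quad(r\mid m),\qquad
  (r-1)d(rm)=\bigl(1-\psi(r)^{-1}\bigr)d(m)\quad(r\nmid m).
\]
For $\psi=1$, these equations give $d(q^i)=q^{1-i}d(q)$ and make $d$ vanish
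on integers with two distinct prime factors. For $\psi\ne1$, they show that
$d(\mathfrak f)$ determines $D$. They also give the first assertion of (c).
Finally, if $D$ were constant on $b+A[r]$, we would have
$\psi(r)D(b)=D(rb)=rD(b)$. This is impossible because $|\psi(r)|=1$ and
$D(b)\ne0$.
\end{proof}

\section{Boundary solutions}\label{sec:boundary}

The level is arbitrary in this section. We call $f$ a \emph{boundary
function} if
\begin{equation}\label{eq:boundary}
  f(a,b)=h(a,b)-h(b,a),\qquad\text{where}\quad
  h(a,b+a)=h(\pm a,\pm b)=h(a,b).
\end{equation}
When $a+b+c=0$, we have $h(a,b)=h(a,c)$. A boundary function thus satisfies
\eqref{eq:three-term}, because its six terms cancel in pairs.

\begin{proposition}\label{prop:boundary}
The solutions that are boundary functions have the basis
\[
  f_{q,\chi}(a,b)=V_q(a)D_{q,\chi}(b)-V_q(b)D_{q,\chi}(a),
\]
where $q\mid N$ is prime and $\chi$ is a nontrivial character of $G_q$.
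\end{proposition}

\begin{proof}
\smallskip\noindent\emph{Construction.}
Each $f_{q,\chi}$ satisfies \eqref{eq:symmetry} and
\eqref{eq:distribution}. Write $D=D_{q,\chi}$, let $w$ be any generator of
the cyclic group $\langle a,b\rangle$, and put
\[
  F_1(a,b)=\bigl(V_q(a)-V_q(w)\bigr)D(b),\qquad F_2(a,b)=V_q(w)D(b).
\]
Then $F_2(a+b,b)=F_2(a,b)$. We claim that $F_1(a,b+a)=F_1(a,b)$. The factor
$V_q(a)-V_q(w)$ is unchanged by this translation. If it is nonzero, then
$a\in A_q$ and $b\notin\langle a\rangle$. For $b\notin A_q$ we have
$D(b+a)=D(b)=0$. For $b\in A_q$ we have $a\in\langle qb\rangle$, and again
$D(b+a)=D(b)$. This proves the claim, and
$h(a,b)=F_1(a,b)-F_2(b,a)$ puts $f_{q,\chi}$ in the form
\eqref{eq:boundary}. Different pairs $(q,\chi)$ give different types, so
these solutions are independent.

\smallskip\noindent\emph{Separation by characters.}
Conversely, let $f$ be a boundary solution. Multiplying $a$ and $b$
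separately by units preserves the invariance of $h(a,\cdot)$ under
$\langle a\rangle$. The component $F$ of $f$ of type $\psi$ in $a$ and type
$\psi'$ in $b$ is therefore a distribution in each variable of the form
\[
  F=F_1+F_2,\qquad F_1(a,b+a)=F_1(a,b),\qquad F_2(a+b,b)=F_2(a,b),
\]
where $F_1,F_2$ also have type $(\psi,\psi')$. Let $\mathfrak f,\mathfrak f'$
be the conductors. When $\psi'\ne1$, Lemma~\ref{lem:types}(a) shows that
$F_1(a,b)=0$ in each of two situations:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $b\in\langle a\rangle$;
\item some prime $q\mid\mathfrak f'$ divides the order of $a$ and occurs to
the same power in $\mathfrak f'$ and in the order of $b$.
\end{enumerate}
The transposed statements hold for $F_2$ when $\psi\ne1$. Suppose that
$F\ne0$.

\smallskip\noindent\emph{Two nontrivial characters.}
Here $F(a,b)=D(a)D'(b)$. Choose $a$ of order $\mathfrak f$ and $b$ of order
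$\mathfrak f'$, so that $F(a,b)\ne0$. By (II) and its transpose, the two
conductors are coprime. Hence $w=a+b$ generates $\langle a,b\rangle$.
By (I) and its transpose, $F(w,w)=0$. After interchanging the variables if
necessary, we may assume that $D(w)=0$.

For $e\in\langle a\rangle$, the group $\langle b+e\rangle$ contains $b$.
Using (I), we obtain
\[
  F_2(a,b+e)=F_2(w,b+e)=F(w,b+e)=0.
\]
Thus $D(a)D'(b+e)=F_1(a,b+e)$ is independent of $e$. This contradicts
Lemma~\ref{lem:types}(c) for any prime $r\mid\mathfrak f$.

\smallskip\noindent\emph{One nontrivial character.}
By antisymmetry it suffices to take $\psi=1$ and $\psi'\ne1$. Then
$F(a,b)=V(a)D(b)$ with $V=\sum_q\alpha_qV_q$. By the Chinese remainder
theorem, $a+\langle b\rangle$ contains a generator $w$ of
$\langle a,b\rangle$. Statement (I) gives $F_2(a,b)=F_2(w,b)=V(w)D(b)$, and
so
\begin{equation}\label{eq:F1}
  F_1(a,b)=\bigl(V(a)-V(w)\bigr)D(b).
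\end{equation}
Choose $q$ with $\alpha_q\ne0$, and let $a$ have order $q$. If
$q\nmid\mathfrak f'$ and $b$ has order $\mathfrak f'$, then \eqref{eq:F1}
gives $F_1(a,b+e)=\alpha_qD(b+e)$ for $e\in A[q]$. The left side is
independent of $e$, contrary to Lemma~\ref{lem:types}(c). Hence
$q\mid\mathfrak f'$.

Now let $b$ have order $\mathfrak f'$ or $r\mathfrak f'$, where $r\mid N$ is
a prime not dividing $\mathfrak f'$. By (II) and \eqref{eq:F1}, we have
$(\alpha_q-V(b))D(b)=0$. The first order gives $V(b)=\alpha_q$, which forces
$\mathfrak f'=q$. In particular, $q$ is unique and $V=\alpha_qV_q$. The
second order gives $D(b)=0$, so $\psi'(r)=1$. Therefore $\psi'$ is a
nontrivial character $\chi$ of $G_q$, and $F$ is a multiple of
$V_q(a)D_{q,\chi}(b)$.

\smallskip\noindent\emph{Two trivial characters.}
Here $F(a,b)=\sum\alpha_{qr}V_q(a)V_r(b)$ with $(\alpha_{qr})$ antisymmetric.
Let $a,b$ have distinct prime orders $q,r$, and put $w=a+b$. The expression
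\[
  F(a,b)-F(a,w)-F(w,b)+F(w,w)
\]
equals $\alpha_{qr}$. It vanishes with $F_1$ or $F_2$ in place of $F$,
because $\langle w\rangle$ contains $a$ and $b$. Thus this component is
zero, and $f$ is a combination of the $f_{q,\chi}$.
\end{proof}

\section{Levels divisible by two or three}\label{sec:two-three}

Fix $\ell\in\{2,3\}$ dividing $N$, and fix a solution $f$. We attach cusp
forms to $f$ and prove that they vanish.

\subsection{Modular symbols of lattices}
Let $M\subset\QQ^2$ be a lattice and let $\theta\in\Hom(M,A)$. We write
$\Phi(x)$ for the value of a function $\Phi:\PP^1(\QQ)\to\CC$ on the line
through $x$. Up to an additive constant, there is a unique function
$\Phi_{M,\theta}$ such that
\begin{equation}\label{eq:symbol}
  \Phi_{M,\theta}(x)-\Phi_{M,\theta}(y)=f(\theta x,\theta y)
  \qquad\text{for every basis $(x,y)$ of $M$}.
\end{equation}
This is Manin's construction \cite{Manin}. The bases of $M$ give the edges
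of the Farey tessellation, which is simply connected, and
\eqref{eq:symmetry} and \eqref{eq:three-term} make the right side of
\eqref{eq:symbol} a cocycle on it. Modulo constants, we have
\begin{equation}\label{eq:equivariance}
  \Phi_{gM,\theta g^{-1}}=\Phi_{M,\theta}\circ g^{-1}
  \qquad(g\in\GL_2(\QQ)).
\end{equation}

Suppose that a principal congruence subgroup $\Gamma$ of level at least
three fixes a function $\Phi$ modulo constants. Then
$\gamma\mapsto\Phi(\gamma x)-\Phi(x)$ is independent of $x$. It is a
homomorphism $\Gamma\to\CC$ that vanishes on parabolic elements. By the
Eichler--Shimura isomorphism, it is the period homomorphism of a unique
differential
\[
  \omega(\Phi)=g_1(\tau)\,d\tau+\overline{g_2(\tau)\,d\tau},
  \qquad g_1,g_2\in S_2(\Gamma).
\]
This differential is independent of $\Gamma$, linear in $\Phi$, and
equivariant for $\GL_2^+(\QQ)$. It vanishes exactly when $\Phi$ itself is
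$\Gamma$-invariant. We use the Petersson inner product
\[
  \langle\omega,\omega'\rangle
   =\frac1{\operatorname{vol}(\Gamma\backslash\mathfrak H)}
     \int_{\Gamma\backslash\mathfrak H}\omega\wedge*\overline{\omega'},
\]
where $\mathfrak H$ is the upper half-plane. It is positive definite,
independent of $\Gamma$, and invariant under $\GL_2^+(\QQ)$.

By \eqref{eq:equivariance}, this construction applies to $\Phi_{M,\theta}$.
Put $\omega(M,\theta)=\omega(\Phi_{M,\theta})$.

\begin{lemma}\label{lem:Hecke}
Let $M'\subset M$ have index $\ell$, and suppose that
$\theta'\in\Hom(M',A)$ extends to $M$. Then we have
\begin{equation}\label{eq:Hecke}
  \omega(M',\theta')=\sum_{\theta|_{M'}=\theta'}\omega(M,\theta).
\end{equation}
Moreover, every $\theta_0\in\Hom(M,A)$ satisfies
\begin{equation}\label{eq:scalar}
  \omega(M,\ell\theta_0)=\sum_{\ell\theta=\ell\theta_0}\omega(M,\theta).
\end{equation}
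\end{lemma}

\begin{proof}
Put
\[
  \Psi=\sum_{\theta|_{M'}=\theta'}\Phi_{M,\theta}-\Phi_{M',\theta'},
  \qquad \delta(a)=\sum_{\ell b=0}f(a,b).
\]
Call a line \emph{special} if its primitive vectors in $M$ belong to $M'$.
We define a function $\beta$ on $\PP^1(\QQ)$, equal to zero on special
lines. If $y\in M$ is primitive and not in $M'$, complete $\ell y$ to a
basis $(x,\ell y)$ of $M'$ and put
\[
  \beta(y)=
  \begin{cases}
    -\delta(\theta'x),&\theta'(\ell y)=0,\\
    0,&\theta'(\ell y)\ne0.
  \end{cases}
\]
This is well defined, since $\delta$ is even and $x$ is unique up to sign
and multiples of $\ell y$. The function $\beta$ is invariant under the
elements of $\SL(M)$ congruent to $1$ modulo $\ell N$. Hence
$\omega(\beta)=0$.

Let $(x,y)$ be a basis of $M$ with $x\in M'$. Then $(x,\ell y)$ is a basis
of $M'$, and the extensions of $\theta'$ correspond to the solutions $b$ of
$\ell b=\theta'(\ell y)$. By \eqref{eq:distribution}, we have
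\[
  \Psi(x)-\Psi(y)
   =\sum_{\ell b=\theta'(\ell y)}f(\theta'x,b)
      -f\bigl(\theta'x,\theta'(\ell y)\bigr)
   =\beta(x)-\beta(y).
\]
Thus $\Psi-\beta$ is constant along each Farey edge with a special end.
For any basis $(x,y)$, the vectors $x$, $y$, $x+y$, $x-y$ represent all
lines of $M/\ell M$, because $\ell\le3$. An edge without a special end
therefore lies in a Farey triangle whose third vertex is special. It follows
that $\Psi-\beta$ is constant, which proves \eqref{eq:Hecke}.

Apply \eqref{eq:Hecke} to both steps of $\ell M\subset M'\subset M$. Every
extension of $\theta_0|_{\ell M}$ to $M'$ extends to $M$, since restriction
maps $\Hom(M/\ell M,A)$ onto $\Hom(M'/\ell M,A)$. The right side of
\eqref{eq:scalar} is therefore $\omega(\ell M,\theta_0|_{\ell M})$. This
equals the left side by \eqref{eq:equivariance} for the scalar $g=\ell$.
\end{proof}

\subsection{The cuspidal part vanishes}

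\begin{proposition}\label{prop:cuspidal}
If $N$ is divisible by $2$ or $3$, then every solution is a boundary
function.
\end{proposition}

\begin{proof}
\smallskip\noindent\emph{A comparison of norms.}
Write $\Theta=\Hom(M,A)$, and put
\[
  T=\sum_{\theta\in\Theta}\|\omega(M,\theta)\|^2,\qquad
  T_0=\sum_{\theta\in\ell\Theta}\|\omega(M,\theta)\|^2.
\]
By \eqref{eq:equivariance}, these numbers do not depend on $M$. For a
subgroup $E\subset\Theta$, define
\[
  Q(E)=\sum_{B\in\Theta/E}\Bigl\|\sum_{\theta\in B}\omega(M,\theta)\Bigr\|^2
      =\sum_{e\in E}\sum_{\theta\in\Theta}
        \bigl\langle\omega(M,\theta),\omega(M,\theta+e)\bigr\rangle.
\]
Let $M_0,\ldots,M_\ell$ be the sublattices of index $\ell$. The groups
$K_i=\Hom(M/M_i,A)$ are the lines of $K=\Hom(M/\ell M,A)\cong\FF_\ell^2$.
The second expression for $Q$ gives
\begin{equation}\label{eq:lines}
  \sum_{i=0}^\ell Q(K_i)=Q(K)+\ell T.
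\end{equation}

By \eqref{eq:scalar}, we have $Q(K)=T_0$. By \eqref{eq:Hecke}, $Q(K_i)$ is
the sum of $\|\omega(M_i,\theta')\|^2$ over those $\theta'$ that extend to
$M$. These are the homomorphisms whose reduction
$M_i/\ell M_i\to A/\ell A\cong\FF_\ell$ kills the line $\ell M/\ell M_i$.
The homomorphisms with zero reduction contribute $T_0$. All others fall into
$\ell+1$ classes according to the kernel of the reduction, and $\SL(M_i)$
permutes these classes transitively while preserving norms. Hence
\[
  Q(K_i)=T_0+\frac{T-T_0}{\ell+1}.
\]
Equation~\eqref{eq:lines} becomes $T+\ell T_0=T_0+\ell T$, so $T=T_0$.
We conclude that $\omega(M,\theta)=0$ for $\theta\notin\ell\Theta$.

\smallskip\noindent\emph{Removing the $\ell$-primary part.}
We claim that $\omega(M,\theta)=0$ whenever the $\ell$-primary component of
$\theta$ is nonzero. If such a $\theta$ lies in $\ell\Theta$, then
\eqref{eq:scalar} expresses $\omega(M,\theta)$ through homomorphisms whose
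$\ell$-primary components have larger order. The claim follows by
descending induction on this order.

Now suppose that $\theta$ has order prime to $\ell$. In \eqref{eq:Hecke}
with $\theta'=\theta|_{M'}$, only the extension $\theta$ contributes. For a
basis $(x,y)$ of $M$, iteration gives
\[
  \omega(M,\theta)=\omega(L_j,\theta|_{L_j}),\qquad
  L_j=\ZZ\ell^jx+\ZZ y\quad(j\ge0).
\]
The right side is fixed by the unipotent element
$x\mapsto x+N\ell^{-j}y$, $y\mapsto y$. After conjugation, both cusp forms
in $\omega(M,\theta)$ are thus invariant under
$\tau\mapsto\tau+N\ell^{-j}$ for all $j$. They are constant, and hence zero.

\smallskip\noindent\emph{The function on cusps.}
Take $M=\ZZ^2$. We have shown that each $\Phi_{M,\theta}$ is invariant under
$\Gamma(N)$. Fix its additive constant by requiring that its values on the
finite set $\Gamma(N)\backslash\PP^1(\QQ)$ have sum zero. Then
\eqref{eq:equivariance} holds exactly for $g\in\GL_2(\ZZ)$. Consequently,
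there is a function $h$ on $A\times A$ with
\[
  \Phi_{M,\theta}(x)=h(\theta x,\theta y)
\]
for all $\theta$ and all bases $(x,y)$. The bases $(\pm x,\pm y)$ and
$(x,y+x)$ have the same first line, so $h$ has the invariance required in
\eqref{eq:boundary}. Equation~\eqref{eq:symbol} completes the proof.
\end{proof}

\section{Prime power levels}\label{sec:prime-power}

Let $N=p^n$ with $p\ge5$. The aim of this section is the following
statement.

\begin{proposition}\label{prop:independence}
The elements $R(a,b)$ with $(a,b)\in\mathcal T$ are linearly independent
in $\bigwedge^2C$.
\end{proposition}

\subsection{Degrees of $p$-adic functions}
For $d\ge0$, let $\cP_d$ be the space of functions $\ZZ_p\to\FF_p$ with
basis $\binom Xi$ for $0\le i\le d$. Put $\cP_{-1}=0$. Since binomial
coefficients span the integer-valued polynomials, we have
$\cP_d\cP_e\subset\cP_{d+e}$. Let $X_k\in\FF_p$ be the $k$th $p$-adic digit
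of $X$. By Lucas's theorem, $\cP_d$ is spanned by the monomials
\begin{equation}\label{eq:digits}
  \prod_kX_k^{i_k},\qquad 0\le i_k<p,\qquad\sum_ki_kp^k\le d.
\end{equation}
In particular, $\cP_{p^k-1}$ consists of all functions of $X$ modulo $p^k$.
The \emph{degree} of a locally constant function is the least $d\ge-1$ for
which it lies in $\cP_d$.

\begin{lemma}\label{lem:degree}
Let $F\in\cP_d$ with $d\ge0$, and let
$\gamma(X)=(\alpha X+\beta)/(1+p\delta X)$, where $\alpha\in\ZZ_p^\times$ and
$\beta,\delta\in\ZZ_p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $F\circ\gamma\in\cP_d$.
\item If $\alpha\equiv1\pmod p$, then $F\circ\gamma-F\in\cP_{d-1}$.
\item For $t\in\ZZ_p$, the function $F(t+pX)$ lies in
$\cP_{\lfloor d/p\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
  \gamma(X)-\gamma(X')
   =\frac{(\alpha-p\beta\delta)(X-X')}{(1+p\delta X)(1+p\delta X')}.
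\]
Taking for $X'$ the residue of $X$ modulo $p^k$ shows that the $k$th digit
of $\gamma(X)$ belongs to $\alpha X_k+\cP_{p^k-1}$. Substitution in
\eqref{eq:digits} proves (a) and (b). For (c), part (a) allows us to assume
that $t\in\{0,\ldots,p-1\}$. The digits of $t+pX$ are then
$t,X_0,X_1,\ldots$, and the assertion follows from \eqref{eq:digits}.
\end{proof}

Part (b) has a converse for one particular substitution.

\begin{lemma}\label{lem:cycle}
Let $\gamma_0(X)=X/(1+pX)-1$, and let $d\ge-1$. If $F$ is locally constant
and $F\circ\gamma_0-F\in\cP_d$, then $F\in\cP_{d+1}$.
\end{lemma}

\begin{proof}
The matrix of $\gamma_0$ is
\[
  U=\begin{pmatrix}1-p&-1\\p&1\end{pmatrix}=I+E,\qquad
  E=\begin{pmatrix}-p&-1\\p&0\end{pmatrix},\qquad E^2=-pU.
\]
Since $p\ge5$, the binomial theorem gives $U^p\equiv I+pE\pmod{p^2}$. By
induction, $U^{p^k}\equiv I+p^kE\pmod{p^{k+1}}$ for all $k\ge0$. Hence
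\[
  \gamma_0^{p^k}(X)\equiv X-p^k\pmod{p^{k+1}}.
\]
On $\ZZ/p^{k+1}\ZZ$, the length of each orbit of $\gamma_0$ thus divides
$p^{k+1}$ and does not divide $p^k$. So there is one orbit, and a locally
constant function fixed by $\gamma_0$ is constant.

By Lemma~\ref{lem:degree}(b), the operator $F\mapsto F\circ\gamma_0-F$ maps
$\cP_{d+1}$ to $\cP_d$. Its kernel has dimension one, so it is surjective.
The given function therefore differs from an element of $\cP_{d+1}$ by a
constant.
\end{proof}

\subsection{Independence of the triangles}
Call $(a,b)\in A^2$ \emph{primitive} if $a$ or $b$ is a unit. Permutations
of $(a,b,-a-b)$ and simultaneous change of sign generate a group of order
$12$ acting on the primitive pairs. If the triple has a zero entry or two
equal entries, we call the pair \emph{degenerate}, and then $R(a,b)=0$.
There are $3\varphi(N)$ pairs of each of these two kinds. The action on the
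remaining pairs is free, and its orbits are the triangles. Thus we have
\begin{equation}\label{eq:count}
  |\mathcal T|=\frac{N^2(1-p^{-2})-6\varphi(N)}{12}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:independence}]
\smallskip\noindent\emph{The equations of a dependence.}
Suppose that there is a nontrivial rational relation. Extend its
coefficients to a function $c$ on primitive pairs, zero on degenerate
pairs, with
\begin{equation}\label{eq:c-symmetry}
  c(a,b)=-c(b,a)=c(-a,-b)=c(b,-a-b).
\end{equation}
The elements $R(a,b)$ obey the same rules. Summing over all primitive pairs,
we obtain
\[
  0=\sum c(a,b)R(a,b)=3\sum c(a,b)\,[a]\wedge[b].
\]
If $a\in p^jA^\times$ with $j<n$, then $[a]$ is the sum of the $[x]$ over
the units $x$ with $p^jx=a$. The classes $[x]$ for $x\in A^\times/\{\pm1\}$
therefore span $C$, and they form a basis because $\dim C=\varphi(N)/2$.
Put
\[
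  g(a,b)=c(a,b)+c(a,-b).
\]
This function is antisymmetric and even in each variable. Expanding the
relation in the basis gives
\begin{equation}\label{eq:g-units}
  g(x,y)+\sum_{j=1}^{n-1}\bigl(g(p^jx,y)+g(x,p^jy)\bigr)=0
  \qquad(x,y\in A^\times).
\end{equation}

\smallskip\noindent\emph{Reduction to one variable.}
Scale $c$ to have coprime integer values and reduce it modulo $p$. The space
of $\FF_p$-valued solutions of \eqref{eq:c-symmetry} and \eqref{eq:g-units}
is then nonzero. The group $A^\times$ acts on it by scaling both arguments.
Its Sylow $p$-subgroup has nonzero invariants, on which the quotient
$\FF_p^\times$ acts diagonalizably. Hence there is a nonzero solution with
\[
  c(ta,tb)=\chi(t)c(a,b)\qquad(t\in A^\times)
\]
for a character $\chi:\FF_p^\times\to\FF_p^\times$.

This solution is determined by the locally constant function $c(r)=c(1,r)$
of $r\in\ZZ_p$. Write also $g(r)=g(1,r)$. From \eqref{eq:c-symmetry}, we
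obtain
\begin{gather}
  c(-1-r)=-c(r),\qquad g(r)=c(r)+c(-r)=c(r)-c(r-1),\label{eq:reflection}\\
  c(r)=-\chi(r)c(1/r)\qquad(r\in\ZZ_p^\times).\label{eq:inversion}
\end{gather}
We also have $c(1,0)=c(0,-1)=c(0,1)=-c(1,0)$, so $c(0)=g(0)=0$.
Equation~\eqref{eq:g-units} becomes
\begin{equation}\label{eq:g-recursion}
  g(r)=\sum_{j=1}^{n-1}\bigl(\chi(r)g(p^j/r)-g(p^jr)\bigr)
  \qquad(r\in\ZZ_p^\times).
\end{equation}
Let $e$ be the degree of $g(pX)$. Let $d$ be the largest degree of $g(t+pX)$
as $t$ runs over $\ZZ_p^\times$.

\smallskip\noindent\emph{The degree on the units.}
Put $r=t+pX$ in \eqref{eq:g-recursion}. Then $\chi(r)$ is constant, and
\[
  \frac1r=t^{-1}+p\cdot\frac{-t^{-2}X}{1+pt^{-1}X}.
\]
Each term on the right is obtained from $g(pX)$ by at least one substitution
of the kind in Lemma~\ref{lem:degree}(c), possibly followed by one of the
kind in Lemma~\ref{lem:degree}(a). Therefore, we have
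\begin{equation}\label{eq:d-e}
  d\le\lfloor e/p\rfloor.
\end{equation}
This includes the case $e=-1$, in which every term is zero.

\smallskip\noindent\emph{The degree on $p\ZZ_p$.}
Put $m=(p-3)/2$, and define
\[
  u(X)=c(1+pX),\qquad v(X)=c(1+m+pX).
\]
By \eqref{eq:reflection}, we have
\[
  v(X)-u(X)=\sum_{i=1}^mg(1+i+pX)\in\cP_d,
\]
since $2,\ldots,1+m$ are units. The same equation gives $v(-1-X)=-v(X)$,
because the two arguments of $c$ have sum $2+2m-p=-1$. It follows that
\[
  u(-1-X)+u(X)\in\cP_d.
\]
On the other hand, $\chi$ is trivial on $1+p\ZZ_p$, so
\eqref{eq:inversion} gives
\begin{equation}\label{eq:u-inversion}
  u\Bigl(\frac{-X}{1+pX}\Bigr)=-u(X).
\end{equation}
Substituting $-X/(1+pX)$ for $X$ in the preceding inclusion yields
$u\circ\gamma_0-u\in\cP_d$. By Lemma~\ref{lem:cycle}, we have
$u\in\cP_{d+1}$.

Now use $c(z)=c(1+z)-g(1+z)$ at $z=\pm pX$, and apply
\eqref{eq:u-inversion} to $u(-X)$. We find that
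\[
  g(pX)=u(X)-u\Bigl(\frac X{1-pX}\Bigr)-g(1+pX)-g(1-pX).
\]
The right side lies in $\cP_d$ by Lemma~\ref{lem:degree}(a) and (b). Hence
$e\le d$.

\smallskip\noindent\emph{The contradiction.}
Together with \eqref{eq:d-e}, this gives $e\le\lfloor e/p\rfloor$, so
$g(pX)$ is constant. Since $g(0)=0$, we have $e=-1$, and then $d=-1$.
Thus $g$ vanishes identically. By \eqref{eq:reflection}, the function $c$ is
constant, and its value is $c(0)=0$. This contradicts the choice of $c$.
\end{proof}

\section{Conclusion of the proofs}\label{sec:conclusion}

The two theorems now follow by counting. To prove
Corollary~\ref{cor:standard}, we show that the standard relations cut out a
space of the same dimension.

\begin{proof}[Proof of Theorem~\ref{thm:prime-power}]
If one of $a$, $b$, $a+b$ is zero, then $R(a,b)=0$. If all three are nonzero
and lie in $pA$, then \eqref{eq:Bass} gives
\[
  R(a,b)=\sum_{pa'=a}\ \sum_{pb'=b}R(a',b').
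\]
By iteration, the primitive pairs give the whole span of the $R(a,b)$. Its
dimension is $|\mathcal T|$ by Proposition~\ref{prop:independence}.
Proposition~\ref{prop:defect} and \eqref{eq:count} now give
\begin{equation}\label{eq:kappa-count}
  \kappa(N)=\binom{\varphi(N)/2}2-|\mathcal T|
   =\frac{\varphi(N)\bigl(p^{n-1}(p-5)+6\bigr)}{24}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-three}]
By Proposition~\ref{prop:boundary}, the boundary solutions form a space of
dimension $\sum_{q\mid N}(|G_q|-1)$. Proposition~\ref{prop:defect} gives the
lower bound. When $2$ or $3$ divides $N$, Proposition~\ref{prop:cuspidal}
shows that there are no other solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
Let $\mathcal F$ be the rational vector space on formal symbols $\Lambda(a)$
for $\Li_2(\zeta^a)$ and $L(a,b)$ for $\Li_{1,1}(\zeta^a,\zeta^b)$, the
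latter with $a\ne0$, modulo the standard relations. These relations hold for
motivic values \cite{Gon02}, so $\mathcal F$ maps onto $\cZ_2(N)$. Write
$\lambda(a)$ for the weight one symbol $\Li_1(\zeta^a)$. For $a,b\ne0$, the
double shuffle relations are
\begin{gather*}
  \lambda(a)\lambda(b)=L(a,b)+L(b,a)+\Lambda(a+b)=L(a,b-a)+L(b,a-b),\\
  L(b,0)+\Lambda(b)=L(b,-b).
\end{gather*}
Put $s=\varphi(N)/2$. Because products with weight one relations are
standard, the products $\lambda(a)\lambda(b)$ lie in the span of the
$\binom{s+2}2$ monomials in (i).

Work modulo these products, and define $L(0,b)=-L(b,0)-\Lambda(b)$ for
$b\ne0$. For every $(a,b)\ne(0,0)$, we then have
\[
  L(a,b)+L(b,a)=-\Lambda(a+b),\qquad L(a,b)+L(a+b,-b)=0,
\]
and hence
\begin{equation}\label{eq:hexagon}
  L(a,b)=L(-b,a+b)+\Lambda(a).
\end{equation}
The substitution $(a,b)\mapsto(-b,a+b)$ has order six. Summing
\eqref{eq:hexagon} over its iterates gives
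\[
  \varepsilon(a)+\varepsilon(b)+\varepsilon(a+b)=0,\qquad
  \varepsilon(a)=\Lambda(a)+\Lambda(-a).
\]
The case $b=0$ shows that $\varepsilon(a)=-\varepsilon(0)/2$ for $a\ne0$.
The case $a=b=1$ then gives $\varepsilon=0$. With the distribution relation
$\Lambda(a)=p\sum_{pa'=a}\Lambda(a')$ for $a\in pA$, this shows that the $s$
symbols in (ii) span all the $\Lambda(a)$.

Modulo these symbols as well, $L$ satisfies \eqref{eq:c-symmetry}. It
therefore vanishes when $(a,b,-a-b)$ has a zero entry or two equal entries.
For $a,b\in pA$ with $a\ne0$, the distribution relation is
$L(a,b)=\sum L(a',b')$, summed over $pa'=a$ and $pb'=b$. The symbols in
(iii) thus span what remains of $\mathcal F$.

We have found a spanning set of size $\binom{s+2}2+s+|\mathcal T|$. By
\eqref{eq:defect} and \eqref{eq:kappa-count}, we have
\[
  \dim\cZ_2(N)=(s+1)^2-\binom s2+|\mathcal T|
              =\binom{s+2}2+s+|\mathcal T|.
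\]
Hence $\mathcal F\to\cZ_2(N)$ is an isomorphism, and the spanning set is a
basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The groups $G_q$ depend only on the primes dividing $N$, and $G_2$ and $G_3$
are trivial. For $q=5,7,11$, each of $2$ and $3$ generates
$(\ZZ/q\ZZ)^\times/\{\pm1\}$. This proves the first two assertions. Finally,
there are infinitely many primes $q\equiv1\pmod{8M}$. By quadratic
reciprocity, $-1$ and all primes dividing $M$ are squares modulo such a $q$.
Thus $G_q\ne1$ at level $Mq$, and the lower bound in
Theorem~\ref{thm:two-three} is positive.
\end{proof}

\end{document}
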